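# Integrating singular subalgebroids by unique lifting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Androulidakis and Zambon on integrals of singular subalgebroids. The holonomy groupoid is always an integral. Smooth integrals exist exactly in the projective case, where they are the coverings of the holonomy groupoid. Every integral of a Lie subalgebra is a Lie group. Our main tool is a unique lifting property of the holonomy groupoid, which comes from one ordinary differential equation.

# Introduction

Singular subalgebroids are analogues of Lie subalgebroids whose rank is allowed to jump. They include Lie subalgebras, wide Lie subalgebroids and singular foliations. Most of them cannot be integrated by Lie groupoids, but Androulidakis and Zambon [2] showed that all of them can be integrated by diffeological groupoids, provided the ambient Lie algebroid is integrable.

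## Subject of the paper

Fix a Lie groupoid $G\rightrightarrows M$ with Lie algebroid $A$.

**Definition.** A $C^\infty(M)$-submodule $\mathcal B\subset\Gamma_c(A)$ is a **singular subalgebroid** if it is locally finitely generated and closed under the bracket. It is **projective** if it is isomorphic, as a module, to $\Gamma_c(E)$ for some vector bundle $E$.

Extending [1], Zambon [13] associated to $\mathcal B$ its holonomy groupoid $H=H^G(\mathcal B)$ and a morphism $\Phi\colon H\to G$. An *integral* of $\mathcal B$ is a morphism $\Psi\colon K\to G$ from a diffeological groupoid which satisfies the five conditions recalled in Def. 1.1. It is *smooth* if $K$ is a Lie groupoid. Our purpose is to reprove the main theorem of [2].

**Theorem** (Androulidakis–Zambon)**.**

i) $(H,\Phi)$ is an integral of $\mathcal B$.

ii) Suppose that $A$ is a Lie algebra, and let $L\subset G$ be the connected Lie subgroup with Lie algebra $\mathcal B$. Then every integral is smooth, and the integrals are precisely the Lie groups covering $L$.

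iii) Suppose that $\mathcal B=\Gamma_c(B)$ for a wide Lie subalgebroid $B$. Then the smooth integrals are precisely the integrals of Moerdijk–Mrčun [9], that is, the Lie groupoid morphisms into $G$ integrating $B\hookrightarrow A$.

iv) A smooth integral exists if and only if $\mathcal B$ is projective. In that case $(H,\Phi)$ is a smooth integral, and the smooth integrals are precisely the pairs $(K,\Phi\circ\pi)$ with $\pi\colon K\to H$ a covering.

As in [2, Prop. 4.17], a *covering* is a surjective morphism of Lie groupoids that induces an isomorphism of Lie algebroids.

## Results

We derive items i), iii) and iv) from the following property of $\Phi$ (Prop. 2.3 and Thm. 2.4).

**Lifting property.** Let $f\colon P\to G$ be a smooth map such that $\mathbf s\circ f$ is a submersion. Then $f$ has at most one smooth lift to $H$. It has one if the fibers of $\mathbf s\circ f$ are connected, the derivative of $f$ along them lies in $\mathcal B$, and the unit section of $G$ factors smoothly through $f$.

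Uniqueness requires no initial condition, so identities that hold in $G$ pass automatically to the lifts. The flow of an element of $\mathcal B$ therefore lifts to a 1-parameter group, and a smooth integral $K\to G$ lifts to a morphism $K\to H$. The table compares the two proofs.

| *Step* | *In [2]* | *Here* |
|---|---|---|
| $H$ is holonomy-like | the proof of [13, Prop. 3.2, Cor. 3.3] | equation (2.2) |
| Elements of $\mathcal B$ are velocities | a local construction and the module structure of velocities | lift the flow |
| $H$ is minimal | Lie groupoid morphisms are bisubmersions, and $H$ is a quotient of their domain [13, Prop. 2.13, 3.12] | lift $\Psi$ |
| $H$ is smooth for projective $\mathcal B$ | quoted from a separate paper | proved in Prop. 3.2 |
| Lie subalgebras | Souriau's strong diffeology | the inverse function theorem |

From the theory of singular subalgebroids we use only the facts that make up the definition of $H$. They are listed in §1.2. No result of [2] is assumed.

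**Structure of the paper:** §1 contains the definitions, §2 the lifting property, and §3 the proof of the Theorem.

**Relation to the literature:** The closest precursors of the lifting property are the comparison of bisubmersions in [1, Prop. 2.10, Cor. 2.11] and [13, Cor. 3.3], which is essentially our Prop. 2.3 a), and the minimality statements [9, Thm. 2.3] and [13, Prop. 3.12]. Solving a differential equation along rays is a classical way to prove the Frobenius theorem. The requirement of smooth coefficients in Def. 2.1 is the one behind the coefficient diffeology of [5].

Prop. 3.2 is a known statement, due to Debord [4] for singular foliations. Its proof below uses a weak form of Yorke's period bound [12]. The use of such bounds in integration problems comes from [4] and [3]; see also [7, Appendix D]. Three short arguments are kept from [2] and written out again: Lemma 1.2, the implication a) ⇒ b) of Prop. 3.3 with the observation preceding it, and the first step of Prop. 3.4. An extension of the holonomy groupoid to non-integrable $A$, which we do not consider, is given in [10].

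**Conventions and notation:** All groupoids are source-connected, and all their morphisms cover $\mathrm{Id}_M$. As in [2], $M$ and $G$ are Hausdorff. Other manifolds need not be, but source fibers of Lie groupoids are. We write $\mathbf s,\mathbf t$ for source and target, $1$ for the unit section and $1_M$ for its image. The Lie algebroid of a Lie groupoid $K$ is $AK=\ker d\mathbf s|_M$. For $\alpha\in\Gamma_c(AK)$, the right-invariant vector field $\overrightarrow\alpha$ is complete, and $\exp(\alpha)(x)$ is the image of $1_x$ under its time-one flow. The letter $D$ denotes an open ball centered at $0$ in a Euclidean space.

# 1 Background on integrals and holonomy groupoids

We recall the notion of integral in §1.1 and the holonomy groupoid in §1.2.

## 1.1 Integrals

For diffeological spaces see [6]. A subset is called *open* if its preimage under every plot is open. Smooth maps are continuous for this topology. The plots of a quotient are the maps that lift locally to plots.

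A **diffeological groupoid** $K\rightrightarrows M$ is a groupoid with a diffeology for which all structure maps are smooth. A **bisection** is a smooth local section $\mathbf b$ of $\mathbf s$ such that $\mathbf t\circ\mathbf b$ is a diffeomorphism onto an open set. Bisections are multiplied by $(\mathbf b*\mathbf b')(x)=\mathbf b(\mathbf t\mathbf b'(x))\,\mathbf b'(x)$.

By a **family** we mean bisections $\mathbf b_\lambda$ defined on all of $M$, for $\lambda$ in an interval around $0$, such that $\mathbf b_0=1$ and $(\lambda,x)\mapsto\mathbf b_\lambda(x)$ is smooth. It is a **1-parameter group** if $\mathbf b_{\lambda+\mu}=\mathbf b_\lambda*\mathbf b_\mu$ whenever both sides are defined. Given a smooth morphism $\Psi\colon K\to G$, the **velocity** of a family is $\frac{d}{d\lambda}\big|_0\Psi\circ\mathbf b_\lambda\in\Gamma(A)$.

**Definition 1.1.** [2, Def. 4.1] The pair $(K,\Psi)$ is an **integral** of $\mathcal B$ if the following hold.

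- **(I1)** *$K$ is holonomy-like.* The diffeology of some open neighborhood of $1_M$ has a generating set of plots with this property. Let $\chi,\chi'$ belong to the set and map submanifolds $e,e'$ of their domains diffeomorphically onto the same open subset of $1_M$. Then near each point of $e'$ there is a smooth map $k$ with $\chi\circ k=\chi'$ which locally carries $e'$ onto $e$.
- **(I2)** The compactly supported velocities are exactly the elements of $\mathcal B$.
- **(I3)** Each point of $M$ has a neighborhood such that every element of $\mathcal B$ supported there is the velocity of a 1-parameter group.
- **(I4)** The diffeology of $K$ is generated by plots which are open maps.
- **(I5)** *$\Psi$ is coarsely injective.* There is an open neighborhood $K^\circ$ of $1_M$ such that every bisection $\mathbf b$ with values in $K^\circ$ and with $\Psi\circ\mathbf b=1$ takes values in $1_M$.

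In the terminology of [2], conditions (I1)–(I3) say that $(K,\Psi)$ *differentiates* to $\mathcal B$.

## 1.2 The holonomy groupoid

The construction below is that of [13, §2–3]. Let $x\in M$, let $I_x$ be the ideal of functions vanishing at $x$, and let $\alpha_1,\dots,\alpha_n\in\mathcal B$ induce a basis of $\mathcal B/I_x\mathcal B$. On a sufficiently small neighborhood $D\times V$ of $(0,x)$ in $\mathbb R^n\times M$, the map
$$\varphi(\lambda,y)=\exp\Big(\sum\lambda_i\alpha_i\Big)(y)\tag{1.1}$$
is called a *minimal path-holonomy bisubmersion* at $x$.

The atlas $\mathcal U$ consists of the maps $\varphi\colon U\to G$ obtained from these by taking inverses and finite compositions. The inverse of $\varphi$ is $u\mapsto\varphi(u)^{-1}$. The composition of $\varphi_1$ and $\varphi_2$ is $(u_1,u_2)\mapsto\varphi_1(u_1)\varphi_2(u_2)$, defined on the manifold of pairs for which the product makes sense.

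Every $(U,\varphi)\in\mathcal U$ is a *bisubmersion*. We need the following parts of that notion.

- **(B1)** $\mathbf s\circ\varphi$ and $\mathbf t\circ\varphi$ are submersions.
- **(B2)** For each $\alpha\in\mathcal B$, some vector field on $U$ is $\varphi$-related to $\overrightarrow\alpha$.
- **(B3)** If a vector field $v$ is tangent to the fibers of $\mathbf s\circ\varphi$, then $d\varphi(v)$ is locally a finite sum $\sum c_i\,(\overrightarrow{\alpha_i}\circ\varphi)$ with $c_i$ smooth and $\alpha_i\in\mathcal B$.

A *local morphism* from $(U',\varphi')$ to $(U,\varphi)$ is a smooth map $k$ from an open subset of $U'$ to $U$ with $\varphi\circ k=\varphi'$. Declare $u'\sim u$ if a local morphism sends $u'$ to $u$. This is an equivalence relation, and
$$H=\coprod_{U\in\mathcal U}U\Big/\sim .$$
Let $q$ be the quotient map, so that $q\circ k=q$ for every local morphism $k$. Composition and inversion in $\mathcal U$ make $H$ a groupoid over $M$, with $q(0,y)=1_y$ in (1.1). The morphism $\Phi$ is defined by $\Phi\circ q=\varphi$.

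We give $H$ the quotient diffeology. Any other path-holonomy atlas gives the same diffeological space, since any two are related by local morphisms [13, Appendix C].

A plot of composable pairs in $H$ lifts locally to a composition of two members of $\mathcal U$, so multiplication is smooth. Lifting plots shows likewise that $\Phi$ and the other structure maps are smooth. The arrows joined to a unit by a smooth path in a source fiber form a subgroupoid. It contains the classes $q(\lambda,y)$ from (1.1), which generate $H$. Thus $H$ is a source-connected diffeological groupoid.

**Lemma 1.2.** (Compare [2, Prop. 2.24].) Let $F\colon P\to H$ be a smooth map from a manifold, and let $F(p)=q(u)$ with $u\in U\in\mathcal U$. Then $F$ lifts near $p$ to a smooth map into $U$ sending $p$ to $u$. Moreover, $q$ is open.

*Proof.* Take any local lift $h$ of $F$, and compose it with a local morphism sending $h(p)$ to $u$. This proves the first statement. It implies that $F^{-1}(q(W))$ is open for every plot $F$ and every open $W\subset U$. □

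# 2 Lifting maps to the holonomy groupoid

In this section we solve the lifting problem locally (Lemma 2.2). Both uniqueness (Prop. 2.3) and global existence (Thm. 2.4) follow from the local solution. A **lift** of $f\colon P\to G$ to $H$ is a smooth map $F\colon P\to H$ with $\Phi\circ F=f$.

## 2.1 Local lifts

**Definition 2.1.** Let $\sigma\colon P\to Y$ be a submersion. A smooth map $f\colon P\to G$ is **tangent to $\mathcal B$ along $\sigma$** if, for every local vector field $v$ tangent to the fibers of $\sigma$, the derivative $df(v)$ is locally a finite sum $\sum c_i\,(\overrightarrow{\alpha_i}\circ f)$ with $c_i$ smooth and $\alpha_i\in\mathcal B$.

It is enough to check this on local frames of $\ker d\sigma$. Condition (B3) says that $\varphi$ is tangent to $\mathcal B$ along $\mathbf s\circ\varphi$.

**Lemma 2.2.** Let $f\colon D\times Y\to G$ be tangent to $\mathcal B$ along the projection to $Y$. Let $(U,\varphi)\in\mathcal U$, and let $u\colon Y\to U$ be smooth with $\varphi(u(y))=f(0,y)$. Then near each point $(0,y_0)$ there is a smooth map $k$ into $U$ with
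$$\varphi\circ k=f,\qquad k(0,y)=u(y).$$

*Proof.* Near $(0,y_0)$ write
$$\frac{\partial f}{\partial z_j}=\sum_i c_{ij}\,(\overrightarrow{\alpha_i}\circ f).\tag{2.1}$$
By (B2), choose vector fields $Z_i$ on $U$ that are $\varphi$-related to $\overrightarrow{\alpha_i}$. Consider the equation on $U$, with parameters $(z,y)$,
$$\dot\gamma(\tau)=\sum_{i,j}z_j\,c_{ij}(\tau z,y)\,Z_i(\gamma(\tau)),\qquad\gamma(0)=u(y).\tag{2.2}$$
For $z=0$ the solution is constant. Hence $k(z,y):=\gamma(1)$ is defined and smooth near $(0,y_0)$, and $k(0,y)=u(y)$.

The curve $\varphi\circ\gamma$ solves the equation on $G$ obtained from (2.2) by replacing $Z_i$ with $\overrightarrow{\alpha_i}$. By (2.1), so does $\tau\mapsto f(\tau z,y)$. Both curves start at $f(0,y)$, so they agree at $\tau=1$. □

## 2.2 Uniqueness and existence of global lifts

**Proposition 2.3.**

a) Let $(U,\varphi),(U',\varphi')\in\mathcal U$. Let $u,u'$ be sections of $\mathbf s\circ\varphi$ and $\mathbf s\circ\varphi'$ near $x\in M$, with $\varphi\circ u=\varphi'\circ u'$. Then there is a local morphism $k$ with $k\circ u'=u$ near $x$.

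b) A smooth map $f\colon P\to G$ for which $\mathbf s\circ f$ is a submersion has at most one lift to $H$.

*Proof.* a) Identify a neighborhood of $u'(x)$ with $D\times V$ in such a way that $\mathbf s\circ\varphi'$ is the projection to $V$ and $u'(y)=(0,y)$. By (B3), Lemma 2.2 applies to $f=\varphi'$.

b) Each point of $P$ lies on a local section of $\mathbf s\circ f$, so we may assume that $P$ is open in $M$ and $\mathbf s\circ f=\mathrm{Id}$. Locally, two lifts then have the form $q\circ u$ and $q\circ u'$ with $u,u'$ as in a). Thus $q\circ u=q\circ k\circ u'=q\circ u'$. □

**Theorem 2.4.** Let $f\colon P\to G$ be a smooth map such that $\mathbf s\circ f$ is a submersion with connected fibers, along which $f$ is tangent to $\mathcal B$. Suppose that $f\circ\varepsilon=1$ for some smooth $\varepsilon\colon M\to P$. Then $f$ has a unique lift to $H$.

*Proof.* Let $P^\circ$ be the open set of points near which $f$ has a lift. By Prop. 2.3 b), the local lifts glue to a unique lift $F$ on $P^\circ$. We show that $P^\circ=P$.

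Given $p\in P$, choose a chart $D\times V$ around $p=(0,x)$ in which $\mathbf s\circ f$ is the projection to $V$. Put
$$r(z,y)=f(z,y)\,f(0,y)^{-1}.$$
Since the fields $\overrightarrow\alpha$ are right-invariant, $r$ is tangent to $\mathcal B$ along the projection. For $y$ near $x$, the unit $r(0,y)$ equals $\varphi(0,\mathbf tf(0,y))$, where $\varphi$ is a map (1.1) at the point $\mathbf tf(p)$. By Lemma 2.2, after shrinking $D$ and $V$, the map $r$ has a lift $R$ to $H$.

If $p=\varepsilon(x)$, we can choose the chart so that $\varepsilon(y)=(0,y)$. Then $r=f$, and $p\in P^\circ$. So $P^\circ$ meets every fiber.

For general $p$, suppose that $(z',x)\in P^\circ$ for some $z'\in D$. Then
$$(z,y)\longmapsto R(z,y)\,R(z',y)^{-1}\,F(z',y)$$
is a lift of $f$, defined for all $z\in D$ and all $y$ near $x$. Hence $p\in P^\circ$. This shows that $P^\circ$ is closed, as well as open, in each fiber. The fibers are connected, so $P^\circ=P$. □

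# 3 Integration of a singular subalgebroid

We now prove the Theorem: item i) in §3.1, items iii) and iv) in §3.2, and item ii) in §3.3.

## 3.1 The holonomy groupoid as an integral

**Theorem 3.1.** $(H,\Phi)$ is an integral of $\mathcal B$.

*Proof.* The restrictions of $q$ to coordinate domains generate the diffeology of $H$. They are open by Lemma 1.2, which gives (I4). They also satisfy (I1). Indeed, $e$ and $e'$ are the images of sections $u,u'$ with $\varphi\circ u=\varphi'\circ u'=1$, and Prop. 2.3 a) provides $k$. Prop. 2.3 b) gives (I5), with all of $H$ as the neighborhood.

Let $\alpha\in\mathcal B$. The map
$$f\colon\mathbb R\times M\to G,\qquad f(\lambda,x)=\exp(\lambda\alpha)(x),$$
satisfies $\mathbf sf(\lambda,x)=x$, $\partial_\lambda f=\overrightarrow\alpha\circ f$ and $f(0,x)=1_x$. By Thm. 2.4 it has a lift $(\lambda,x)\mapsto\mathbf b_\lambda(x)$. Each $\mathbf b_\lambda$ is a bisection because $\exp(\lambda\alpha)$ is one. The identities $\mathbf b_0=1$ and $\mathbf b_{\lambda+\mu}=\mathbf b_\lambda*\mathbf b_\mu$ hold after applying $\Phi$, so they hold by Prop. 2.3 b). Thus every $\alpha\in\mathcal B$ is the velocity of a 1-parameter group. This proves (I3) and one inclusion in (I2).

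Conversely, let $\mathbf b_\lambda$ be a family whose velocity $\alpha$ has compact support. Near any point $(0,x)$, write $\mathbf b_\lambda(y)=q(h(\lambda,y))$ with $h$ a smooth map into some $(U,\varphi)\in\mathcal U$. Since $\mathbf s\varphi(h(\lambda,y))=y$, we can expand $\partial_\lambda h(0,y)$ in a local frame of $\ker d(\mathbf s\circ\varphi)$, with coefficients smooth in $y$. Now apply $d\varphi$, and use (B3) together with $\varphi(h(0,y))=1_y$. We obtain $\alpha=\sum c_i\alpha_i$ near $x$, with $c_i$ smooth and $\alpha_i\in\mathcal B$. A partition of unity gives $\alpha\in\mathcal B$. □

## 3.2 Integrals that are Lie groupoids

**Proposition 3.2.** If $\mathcal B$ is projective, then the diffeological groupoid $H$ is a Lie groupoid.

*Proof.* Let $\mathcal B\cong\Gamma_c(E)$. Fix $x\in M$ and a map $\varphi\colon D\times V\to G$ as in (1.1). Since $\mathcal B/I_x\mathcal B\cong E_x$, we may shrink $V$ so that the $\alpha_i$ correspond to a frame of $E|_V$. Multiplying by cutoff functions, we see that for smooth functions $c_i$ on any open subset of $V$,
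$$\sum c_i\alpha_i=0\quad\Longrightarrow\quad c_1=\dots=c_n=0.\tag{3.1}$$

*Claim 1: After shrinking $D$ and $V$, the arrow $q(\lambda,y)$ is a unit only if $\lambda=0$.*

Fix a compact ball around $1_x$ in a chart of $G$. Shrink $D$ and $V$ so that $\varphi$ takes values in this ball, and so that $X_\lambda=\sum\lambda_i\overrightarrow{\alpha_i}$ is $\frac12$-Lipschitz on it for all $\lambda\in D$. Suppose that $\varphi(\lambda,y)=1_y$. The integral curve $\gamma(\tau)=\varphi(\tau\lambda,y)$ of $X_\lambda$ then satisfies $\int_0^1\dot\gamma=0$, whence
$$|\dot\gamma(\tau)|=\Big|\int_0^1\big(X_\lambda(\gamma(\tau))-X_\lambda(\gamma(\tau'))\big)\,d\tau'\Big|\le\tfrac12\max_{[0,1]}|\dot\gamma|\qquad(0\le\tau\le1).$$
So $\dot\gamma=0$, and in particular $\sum\lambda_i\alpha_i(y)=0$.

Now let $q(\lambda_0,y_0)$ be a unit. By Lemma 1.2, the unit section of $H$ lifts near $y_0$ to a smooth map $y\mapsto(\lambda(y),y)$ with $\lambda(y_0)=\lambda_0$. By the previous paragraph, $\sum\lambda_i(y)\alpha_i(y)=0$ for all $y$ near $y_0$. Hence $\lambda_0=0$ by (3.1). △

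*Claim 2: $q$ is injective on an open neighborhood $W$ of $(0,x)$.*

By Lemma 1.2, near $(0,0,x)$ there is a smooth $D$-valued map $\delta$ with
$$q(\lambda,y)\,q(\mu,y)^{-1}=q\big(\delta(\lambda,\mu,y),\,\mathbf t\varphi(\mu,y)\big).$$
By Claim 1, $q(\lambda,y)=q(\mu,y)$ if and only if $\delta(\lambda,\mu,y)=0$. In particular $\delta(\mu,\mu,y)=0$.

Setting $\mu=0$ and applying $\Phi$ gives $\varphi(\lambda,y)=\varphi(\delta(\lambda,0,y),y)$. Differentiating at $\lambda=0$, we get
$$\alpha_j(y)=\sum_i\frac{\partial\delta_i}{\partial\lambda_j}(0,0,y)\,\alpha_i(y).$$
By (3.1), $\partial_\lambda\delta(0,0,x)$ is the identity matrix. By the implicit function theorem, $\lambda=\mu$ is the only solution of $\delta=0$ near $(0,0,x)$. Since $y$ is the source of $q(\lambda,y)$, the claim follows. △

By Lemma 1.2, $q(W)$ is open and the inverse of $q|_W$ is smooth. So each unit of $H$ has an open neighborhood diffeomorphic to a manifold.

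Every $h\in H$ lies on a bisection. Indeed, by (B1) there is a local section of $\mathbf s\circ\varphi$ through a representative of $h$ which is also transverse to the fibers of $\mathbf t\circ\varphi$, and we compose it with $q$. Right translation by this bisection is a diffeomorphism between open subsets of $H$ taking $1_{\mathbf t(h)}$ to $h$. Hence the diffeology of $H$ is that of a manifold. The source map has a local section through each point, so it is a submersion.

The usual point-set conditions are automatic. Countably many sets $q(W)$ cover $1_M$, and they generate $H$ because any open neighborhood of the units does [8, Prop. 1.5.8]. So $H$ is second countable. If a sequence $h_j$ in a source fiber has limits $h$ and $h'$, then $\mathbf t(h)=\mathbf t(h')$, and the constant sequence $h_j^{-1}h_j$ converges to $h^{-1}h'$. Thus $h=h'$, and the source fibers are Hausdorff. □

**Proposition 3.3.** For a morphism of Lie groupoids $\Psi\colon K\to G$, the following are equivalent:

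a) $(K,\Psi)$ is an integral of $\mathcal B$;

b) $\Psi_*$ maps $\Gamma_c(AK)$ bijectively onto $\mathcal B$;

c) $\mathcal B$ is projective, and $\Psi=\Phi\circ\pi$ for a covering $\pi\colon K\to H$.

*Proof.* The inverses of the charts of $K$ satisfy (I4), and they satisfy (I1) with $k=\chi^{-1}\circ\chi'$. Every velocity has the form $\Psi_*a$ with $a\in\Gamma(AK)$. If it has compact support, a cutoff function lets us take $a\in\Gamma_c(AK)$. Conversely, for such an $a$, the section $\Psi_*a$ is the velocity of the 1-parameter group $\exp(\lambda a)$. Therefore
$$\text{a)}\iff\Psi_*\Gamma_c(AK)=\mathcal B\ \text{ and (I5) holds.}\tag{3.2}$$

a) ⇒ b). Only injectivity remains. If $\Psi_*a=0$, then $\Psi\circ\exp(\lambda a)=1$. Given $x$, we have $\exp(\lambda a)(y)\in K^\circ$ for $(\lambda,y)$ near $(0,x)$. By (I5) these arrows are units, so $a(x)=0$.

Suppose now that $\mathcal B$ is projective, as is the case under b) or c). By Thm. 3.1 and Prop. 3.2, $(H,\Phi)$ is a smooth integral. By the implication just proved,
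$$\Phi_*\colon\Gamma_c(AH)\to\mathcal B\quad\text{is bijective.}\tag{3.3}$$

b) ⇒ c). The fields $\overrightarrow a$, for $a\in\Gamma_c(AK)$, provide local frames of $\ker d\mathbf s$ on $K$, and they are $\Psi$-related to the fields $\overrightarrow{\Psi_*a}$. So $\Psi$ is tangent to $\mathcal B$ along $\mathbf s$. Thm. 2.4, with $\varepsilon$ the unit section, gives a lift $\pi\colon K\to H$.

On the manifold of composable pairs, $(h,h')\mapsto\pi(hh')$ and $(h,h')\mapsto\pi(h)\pi(h')$ lift the same map, and $(h,h')\mapsto\mathbf s(h')$ is a submersion. By Prop. 2.3 b), $\pi$ is a morphism. By b) and (3.3), $\pi_*$ is bijective on compactly supported sections, so it is an isomorphism of Lie algebroids. Hence $\pi$ is a local diffeomorphism. Its image is an open subgroupoid containing $1_M$, so it is all of $H$.

c) ⇒ a). By (3.3), $\Psi_*\Gamma_c(AK)=\mathcal B$. As $\pi$ is a local diffeomorphism, $\pi^{-1}(1_M)$ is a submanifold of $K$ of the same dimension as $M$, and $1_M$ is open in it. Choose an open $K^\circ\subset K$ with $K^\circ\cap\pi^{-1}(1_M)=1_M$. If a bisection $\mathbf b$ in $K^\circ$ satisfies $\Psi\circ\mathbf b=1$, then $\pi\circ\mathbf b=1$ by Prop. 2.3 b), so $\mathbf b$ takes values in $1_M$. This is (I5), and (3.2) applies. □

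*Proof of items iii) and iv) of the Theorem.* If $\mathcal B=\Gamma_c(B)$ for a wide Lie subalgebroid $B$, condition b) says that $\Psi_*$ is an isomorphism of $AK$ onto $B$. In other words, $\Psi$ integrates the inclusion $B\hookrightarrow A$. So iii) is the equivalence of a) and b).

If a smooth integral $(K,\Psi)$ exists, then $\mathcal B\cong\Gamma_c(AK)$ by b). If $\mathcal B$ is projective, then $(H,\Phi)$ is a smooth integral by Thm. 3.1 and Prop. 3.2. The rest of iv) is the equivalence of a) and c). □

## 3.3 The case of Lie subalgebras

Let $M$ be a point, and let $L\subset G$ be the connected Lie subgroup with Lie algebra $\mathcal B$. Bisections are now group elements, and families are smooth curves through $1$. The following is item ii) of the Theorem.

**Proposition 3.4.** The integrals of $\mathcal B$ are exactly the covering homomorphisms $K\to L$ of connected Lie groups, followed by the inclusion of $L$ in $G$.

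*Proof.* Such coverings satisfy condition b) of Prop. 3.3, so they are integrals. Conversely, let $(K,\Psi)$ be any integral.

First, $\Psi$ is a smooth map into $L$. Let $c$ be a smooth curve in $K$. Applying (I2) to the curves $\lambda\mapsto c(\tau+\lambda)c(\tau)^{-1}$ shows that $\Psi\circ c$ is tangent to the foliation of $G$ by the cosets $Lg$. The components of $K$ under smooth paths are open, since domains of plots are locally path-connected. As $K$ is connected, there is only one component, so $\Psi(K)\subset L$. Finally, a smooth map from a manifold whose image lies in a leaf is smooth as a map into that leaf [11, Thm. 1.62], and we apply this to $\Psi\circ\chi$ for each plot $\chi$.

Next, by (I2) choose curves $c_1,\dots,c_n$ through $1\in K$ whose velocities form a basis of $\mathcal B$. By the inverse function theorem,
$$(\lambda_1,\dots,\lambda_n)\longmapsto\Psi\big(c_1(\lambda_1)\cdots c_n(\lambda_n)\big)\in L$$
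is a local diffeomorphism at $0$. So $\Psi$ has a smooth section $\sigma\colon N\to K$ over an open neighborhood $N$ of $1$ in $L$, with $\sigma(1)=1$.

Condition (I5) says that $K^\circ\cap\ker\Psi=\{1\}$. Consequently
$$\sigma(N)=\{h\in\Psi^{-1}(N):\ \sigma(\Psi(h))^{-1}h\in K^\circ\},$$
and the right-hand side is open in $K$. Thus $\Psi$ maps an open neighborhood of $1$ diffeomorphically onto $N$. By translation, $K$ is a Lie group and $\Psi\colon K\to L$ is a local diffeomorphism. Being also a homomorphism of connected Lie groups, it is a covering. □

# References

[1] I. Androulidakis and G. Skandalis, *The holonomy groupoid of a singular foliation*, J. Reine Angew. Math. 626 (2009), 1–37.

[2] I. Androulidakis and M. Zambon, *Integration of singular subalgebroids by diffeological groupoids*, arXiv:2008.07976.

[3] M. Crainic and R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.

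[4] C. Debord, *Holonomy groupoids of singular foliations*, J. Differential Geom. 58 (2001), 467–500.

[5] A. Garmendia and J. Villatoro, *Integration of singular foliations via paths*, arXiv:1912.02148.

[6] P. Iglesias-Zemmour, *Diffeology*, Math. Surveys Monogr. 185, Amer. Math. Soc., 2013.

[7] C. Laurent-Gengoux and R. Louis, *The holonomy Lie ∞-groupoid of a singular foliation I*, arXiv:2503.23871.

[8] K. C. H. Mackenzie, *General theory of Lie groupoids and Lie algebroids*, Cambridge Univ. Press, 2005.

[9] I. Moerdijk and J. Mrčun, *On the integrability of Lie subalgebroids*, Adv. Math. 204 (2006), 101–115; arXiv:math/0406558.

[10] N. Tribouillard and M. Zambon, *Holonomy groupoids of singular subalgebroids in the non-integrable case*, arXiv:2611.18160.

[11] F. W. Warner, *Foundations of differentiable manifolds and Lie groups*, Grad. Texts in Math. 94, Springer, 1983.

[12] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969), 509–512.

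[13] M. Zambon, *Singular subalgebroids*, with an appendix by I. Androulidakis, Ann. Inst. Fourier 72 (2022); arXiv:1805.02480.
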